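# Stable Color Non-Singlet States in Heavy-Quark Lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Color triplet states of $qqqq$ and $qq\bar q$, neutralized by a static source, are studied in Hamiltonian lattice QCD with nonrelativistic quarks. At every gauge coupling, and uniformly in the volume, the lightest $uuds$ state is proved to lie below the meson–baryon threshold when the quarks are sufficiently heavy in lattice units. The colormagnetic Hamiltonian is derived in this limit, together with quark exchange and meson motion, and both sectors are solved. With tree-level couplings, none of the $qq\bar q$ states is bound at leading order. The results hold at fixed lattice spacing.

## 1. Introduction

Quarks that do not form a color singlet can be neutralized by a Wilson line, and the resulting energy levels are as well defined as hadron masses. Jaffe [1] proposed this spectroscopy as a test of quark correlations. Building on Ref. [2], he worked out the colormagnetic spectrum and diquark content of $[qqqq]^{3_c}$ and $[qq\bar q]^{3_c}$. He assumed a model Hamiltonian, gave it an unknown strength in each sector, and placed all particles in one orbital. The fall-apart continuum was not included, so stability was left open. He suggested that lattice QCD at unphysically large quark masses might supply stable examples.

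The evidence so far is mixed. Colormagnetic binding of $\bar Qqqqq$ was proposed in Ref. [3]. Five-body potential model calculations do not find the $\bar Quuds$ state [4,5], and Monte Carlo studies of weakly coupled heavy quarks find no equal-mass pentaquarks [6]. An effective-theory argument gives stable heavy pentaquarks at large $N_c$ [7]. For the charmed analog of the exotic $[qq\bar q]$ sextet, simulations have indicated either a bound state or a virtual state [8].

The closest analytic work is that of Faria da Veiga, O'Carroll and collaborators [9]. They find lattice hadrons bound by a nearest-neighbor quark exchange force, in the regime $1/g^2\ll\text{hopping parameter}\ll1$. The same force appears in strong coupling Hamiltonians [10]. Here I treat static-source exotics with no restriction on the gauge coupling.

Section 2 defines the theory and obtains the interactions. Section 3 treats $[qq]$ as a warm-up, then $[qqqq]$ and $[qq\bar q]$. Section 4 discusses the scope of the results, and the estimates are proved in the Appendix.

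Let $g$ be the gauge coupling, $L$ the lattice size, $m$ the common mass of $u$ and $d$, and $c$ the coefficient of the Pauli term, equal to 1 at tree level. There are three results.

**(A) A stable exotic state exists at every coupling.** For every $g>0$ and $c\ne0$ there are $m_0,\kappa>0$, independent of $L$, such that the ground state energies obey

$$
E([uuds]^{3_c})\le\min\big\{E([q]^{3_c})+E(qqq)\big\}-\frac{\kappa}{m^2}\tag{1}
$$

whenever $m\ge m_0$ and $3/5\le m/m_s\le1$. The minimum is over divisions of $uuds$. Neither confinement nor a mass gap is assumed.

**(B) The colormagnetic Hamiltonian becomes exact.** Up to errors $O(m^{-3})$, the low spectrum is that of eq. (8) below. It contains the Hamiltonian of Ref. [1], with the same positive strength $\mathcal M$ in all sectors, and one further constant $J$. The error bound depends on $L$ only through the gap of the pure gauge theory.

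**(C) Both sectors can be solved at this order.** Five of the seven $[qqqq]$ multiplets of Ref. [1] always have a stable level, and all seven do if $\mathcal M/J<1/12$. In $[qq\bar q]$ only the spin-1/2 $\mathbf 3_f\oplus\bar{\mathbf 6}_f$ can bind. It does so precisely when $\mathcal M/J>r_c$, where $2.50\le r_c<2.55$. Since $\mathcal M/J\le2c^2$ at every coupling, it does not bind for $c=1$.

## 2. Preparation

### Notation and basis states

Take a periodic $L^3$ lattice of unit spacing, with $L\ge4$. The $SU(3)$ gauge field has the Kogut–Susskind Hamiltonian [11]

$$
H_G=\frac{g^2}{2}\sum_\ell E_\ell^2-\frac{2}{g^2}\sum_p{\rm Re\,tr}\,U_p-E_0 ,
$$

where $E_0$ sets the vacuum energy to zero. Quarks and antiquarks are described by lattice NRQCD at order $1/m$ [12]. After dropping a constant for each particle,

$$
H=H_G+\epsilon V,\qquad 
V=-\sum_{(x,y)}U_{yx}^{ab}h_{yx}^{ab}-c\sum_xB_k^a(x)G_x^{ka},\qquad \epsilon=\frac1{2m}.\tag{2}
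$$

The first sum runs over oriented links, and

$$
h_{yx}^{ab}=\sum_\mu\xi_\mu\big(q^\dagger_{ya\mu}q_{xb\mu}+\bar q^\dagger_{xb\mu}\bar q_{ya\mu}\big),\qquad 
G_x^{ka}=\sum_{i\text{ at }x}\xi_i\,\sigma_i^kT_i^a .
$$

Here $q$ and $\bar q$ annihilate quarks and antiquarks, $\mu$ labels spin and flavor, and $T_i^a$ generates the color of particle $i$. The factor $\xi_i=m/m_i$ equals 1 except where flavor breaking is mentioned. The field $B_k=B_k^aT^a$ is the traceless part of $(U_p-U_p^\dagger)/2i$, averaged over the four plaquettes at $x$ normal to $k$. Thus $|B_k|^2\equiv\sum_a(B_k^a)^2\le6$.

A static color source sits at the origin, and Gauss's law holds at every site. Ordinary hadrons are defined in the same way without the source. Let $\mathcal S$ be the space of matter states, source included, that are color singlets at every site. Let $P$ project onto it.

The gauge vacuum $\Omega(U)$ is smooth, positive and gauge invariant. Write states as $\Omega f$ and take norms with the measure $\Omega^2dU$. Then $H_G$ acts on $f$ as

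$$
\mathcal L=D^\dagger D,\qquad D=\frac g{\sqrt2}\nabla ,
$$

where $\nabla$ is the gradient with respect to all links. Constants $C$, and those implicit in $O(\cdot)$, depend only on $g$, $c$ and the number of particles unless stated otherwise.

The diquarks are named as in Ref. [1]. Their color, spin and flavor are $\alpha=(\bar3_c,0,\bar{\mathbf3}_f)$, $\beta=(\bar3_c,1,\mathbf6_f)$, $\gamma=(6_c,0,\mathbf6_f)$ and $\delta=(6_c,1,\bar{\mathbf3}_f)$.

### Interactions

The functions $U_{yx}$ and $B_k$ have zero vacuum average by gauge invariance. We may therefore define the gauge covariant functions

$$
u_{yx}=\mathcal L^{-1}U_{yx},\qquad b_k=\mathcal L^{-1}B_k .
$$

Let $W$ be $V$ with $U,B$ replaced by $u,b$, and put $A=DW$. The components of $A$ are Hermitian matrices on the matter space. Since $\mathcal LW=V$, integration by parts gives the exact identity

$$
\langle f,Hf\rangle=\|(D+\epsilon A)f\|^2-\epsilon^2\|Af\|^2.\tag{3}
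$$

Now substitute $f=(1-\epsilon W)\phi$ with $\|\phi\|=1$, in the spirit of Schrieffer and Wolff [13]. The Appendix shows that, uniformly in $L$ and $\phi$,

$$
\frac{\langle f,Hf\rangle}{\|f\|^2}=\|D\phi\|^2-\epsilon^2\langle\phi,K\phi\rangle+O\big(\epsilon\|D\phi\|^2+\epsilon^3\big),\qquad K=PA^2P,\tag{4}
$$

and that $0\le K\le C(1+\mathcal L)$.

Color symmetry fixes the form of $K$. Acting on $\mathcal S$, the operator $h_{yx}^{ab}$ leaves a triplet at $y$ and an antitriplet at $x$, whereas $G_x^{ka}$ leaves an octet at $x$. Terms belonging to different oriented links or different sites are therefore orthogonal. By Schur's lemma the remaining terms are diagonal in their nine or eight color components, and independent of the component. Hence

$$
K=\sum_{(x,y)}\mathsf j_{xy}\,\tfrac13h_{yx}^{ab\dagger}h_{yx}^{ab}+\sum_x\mathsf m_{kl}(x)\,G_x^{ka}G_x^{la},\tag{5}
$$

$$
\mathsf j_{xy}=\tfrac13|Du_{yx}|^2,\qquad \mathsf m_{kl}=\tfrac{c^2}8\,Db_k^a\cdot Db_l^a .
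$$

The coefficients are gauge invariant functions of the links, and the matrix $\mathsf m$ is real, symmetric and nonnegative. They do not depend on which particles are present.

For equal masses the anticommutation relations give

$$
\tfrac13h_{yx}^{ab\dagger}h_{yx}^{ab}=n_x+\bar n_y-\tfrac13X_{xy}+M_x^\dagger M_y+M_y^\dagger M_x.\tag{6}
$$

Here $n$ and $\bar n$ count quarks and antiquarks. The operator $M^\dagger_{x\mu\nu}=q^\dagger_{xa\mu}\bar q^\dagger_{xa\nu}/\sqrt3$ creates a meson, and $\mu,\nu$ are summed in eq. (6). The operator $X_{xy}$ is the sum of spin–flavor transpositions over quark pairs and antiquark pairs with one member on each site. For any masses,

$$
G_x^{ka}G_x^{ka}=4\sum_{i\text{ at }x}\xi_i^2-2\Delta_x,\qquad 
\Delta_x=-\sum_{i<j\text{ at }x}\xi_i\xi_j\,\vec\sigma_i\cdot\vec\sigma_j\;T_i\cdot T_j .\tag{7}
$$

This $\Delta_x$ is the colormagnetic operator in the normalization of Ref. [1].

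Let $m_G$ be the gap of $H_G$ on gauge invariant states. It is positive on every finite lattice, and is bounded below uniformly in $L$ at strong coupling [14]. The Appendix shows that $K$ may be replaced by its vacuum average, with an error constant that depends on a lower bound for $m_G$. Using cubic symmetry, the lowest $\dim\mathcal S$ levels of $N$ particles of equal mass are then, up to $O(\epsilon^3)$, the eigenvalues of

$$
H_{\rm eff}=-(3J+2\mathcal M)N+\mathcal M\sum_x\Delta_x+J\sum_{\langle xy\rangle}\Big(\tfrac13X_{xy}-M_x^\dagger M_y-M_y^\dagger M_x\Big)\tag{8}
$$

on $\mathcal S$. The last sum is over unoriented links, and

$$
J=\frac{2\epsilon^2}3\langle U,\mathcal L^{-1}U\rangle,\qquad 
\mathcal M=\frac{c^2\epsilon^2}4\langle B_3,\mathcal L^{-1}B_3\rangle,\tag{9}
$$

with color indices summed. This is result (B). Writing $\mathcal L^{-1}=\int_0^\infty e^{-T\mathcal L}dT$ expresses $J$ through the $1\times T$ Wilson loop, and $\mathcal M$ through a magnetic field correlator like those of Eichten and Feinberg [15].

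The ratio $r=\mathcal M/J$ can be bounded without knowing the vacuum. Since $\|U\|^2=3$ and $\|DU\|^2=2g^2$, Cauchy–Schwarz gives $\langle U,\mathcal L^{-1}U\rangle\ge9/(2g^2)$. On octets $\mathcal L\ge g^2/4$, by eq. (20) below, so $\langle B_3,\mathcal L^{-1}B_3\rangle\le24/g^2$. Therefore

$$
r\le2c^2\qquad\text{for all }g\text{ and }L.\tag{10}
$$

As $g\to\infty$, $U$ and $B$ become eigenfunctions of $\mathcal L$ with eigenvalues $2g^2/3$ and $8g^2/3$. The Haar average of $|B_3|^2$ is $2/3$, so $r\to c^2/48$.

## 3. Classification of Stable States

I call a level stable if it lies below every fall-apart threshold with the same flavor. I do not rely on conservation of quark spin, which is violated at higher order. The constant in eq. (8) cancels from all binding energies and is omitted.

### I. $[qq]^{\bar3_c}$

For $n$ quarks of equal mass on one site, with spin $S$ and flavor and color Casimirs $\mathcal C_f$ and $\mathcal C_c$, the standard colormagnetic formula is

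$$
\Delta=\tfrac14n(n-10)+\tfrac13S(S+1)+\mathcal C_f+\tfrac12\mathcal C_c .\tag{11}
$$

Two quarks can neutralize a triplet source within $\mathcal S$ only by sitting at the origin. The levels are $-2\mathcal M$ for $\alpha$ and $\frac23\mathcal M$ for $\beta$, so the good diquark is the lighter one at every coupling.

The ordinary hadrons set the thresholds. Octet and decuplet baryons have energies $-2\mathcal M$ and $2\mathcal M$, and do not move at this order. Pseudoscalar and vector mesons form bands beginning at $-6J-4\mathcal M$ and $-6J+\frac43\mathcal M$.

### II. $[qqqq]^{3_c}$

**1. The spectrum.** Either all four quarks are at the origin, or one is there and a baryon sits at $x\ne0$. Equation (8) does not mix these arrangements. The first gives the seven multiplets of Ref. [1]. The second gives threshold states unless $x$ is one of the six neighbors of the origin.

For a neighboring baryon, the energy above the octet threshold is

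$$
\mathcal M(\Delta_x+2)+\tfrac13JX_{0x}.
$$

Under spin–flavor $SU(6)$, $6\otimes56=126\oplus210$. The operator $X_{0x}$ equals $3$ on the symmetric $126$ and $-1$ on the $210$. The flavor and spin content of the $126$ is $(\mathbf{15}',2)\oplus(\mathbf{15},1)\oplus(\bar{\mathbf6},0)$.

A quark and an octet baryon give $\mathbf3\oplus\bar{\mathbf6}\oplus\mathbf{15}$ with $S=0,1$. A quark and a decuplet baryon give $\mathbf{15}\oplus\mathbf{15}'$ with $S=1,2$. Only $(\mathbf{15},1)$ occurs twice.

To find its mixing, take the member $u{\uparrow}\otimes p{\uparrow}$. The expectation of $X_{0x}$ in this state is the mean number of $u{\uparrow}$ quarks in $p{\uparrow}$, namely $5/3$. The eigenvalues $3$ and $-1$ then fix

$$
X_{0x}=\frac13\begin{pmatrix}5&4\sqrt2\\4\sqrt2&1\end{pmatrix}
$$

in the octet–decuplet basis. Table 1 follows.

**Table 1.** Levels of $[qqqq]^{3_c}$, measured from the octet threshold.

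| Flavor, spin | On-site level | Neighbor levels | Has a stable level |
|---|---|---|---|
| $\mathbf3,\ 0$ | $-2\mathcal M$ | $-J/3$ | always |
| $\mathbf3,\ 1$ | $-\frac43\mathcal M$ | $-J/3$ | always |
| $\bar{\mathbf6},\ 1$ | $\frac23\mathcal M$ | $-J/3$ | always |
| $\mathbf{15},\ 0$ | $2\mathcal M$ | $-J/3$ | always |
| $\mathbf{15},\ 1$ | $\frac83\mathcal M$ | $\frac J3+2\mathcal M\pm\frac23\sqrt{J^2-2J\mathcal M+9\mathcal M^2}$ | $r<3/20$ |
| $\mathbf{15},\ 2$ | $4\mathcal M$ | $4\mathcal M-J/3$ | $r<1/12$ |
| $\mathbf{15}',\ 1$ | $\frac{20}3\mathcal M$ | $4\mathcal M-J/3$ | always |
| $\bar{\mathbf6},\ 0$ | none | $J$ | no |
| $\mathbf{15}',\ 2$ | none | $4\mathcal M+J$ | no |

The threshold for $\mathbf{15}'$ is at $4\mathcal M$, because this flavor requires a decuplet baryon. For $c=1$ and large $g$, all seven multiplets of Ref. [1] have a stable level.

The on-site spin-0 flavor triplet is the ground state only if $r>1/6$. For $r<1/6$ the ground states are molecular, and $\mathbf3$, $\bar{\mathbf6}$ and $\mathbf{15}$ are degenerate at this order.

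For $r\ne1/6$ the on-site spin-0 triplet is isolated in its symmetry sector, so the exact eigenstate converges to it as $m\to\infty$ (see the Appendix). The probabilities $(\frac5{12},\frac14,\frac1{12},\frac14)$ for $(\alpha,\beta,\gamma,\delta)$ found in Ref. [1] are thus exact in this limit.

**2. Flavor breaking.** Put $\xi=m/m_s$, and consider $uuds$ on one site with $S=0$ and isospin $1/2$, the configuration of Ref. [3]. There are two states, in which $uud$ is a color singlet or a color octet. By eq. (11), the pairs within $uud$ contribute $-2$ and $-\frac12$ respectively.

The pairs containing $s$ contribute terms linear in $\xi$, with zero expectation in the singlet. At $\xi=1$ the eigenvalues must be $-4$ and $0$, those of $\mathbf3_f$ and $\mathbf{15}_f$. These facts determine the matrix and its lower eigenvalue:

$$
\begin{pmatrix}-2&2\xi\\2\xi&-\frac12-\frac32\xi\end{pmatrix},\qquad 
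\Delta(\xi)=-\frac{5+3\xi}4-\sqrt{\tfrac9{16}(1-\xi)^2+4\xi^2}.\tag{12}
$$

For $3/5\le\xi\le1$, $|\Delta(\xi)|$ is increasing and exceeds $2.93$.

**3. Stability without a gap.** I now prove result (A). Without a uniform gap, a hadron might distort the vacuum appreciably, so $K$ cannot be replaced by its average. A concavity argument avoids this replacement.

States of non-positive energy in eq. (4) have $\|D\phi\|=O(\epsilon)$. Hence each ground state energy equals that of $\mathcal L-\epsilon^2K$ up to $O(\epsilon^3)$, uniformly in $L$. At a site $x$ define

$$
\mathsf t=\tfrac13\mathsf m_{kk},\qquad \mathsf k=4\mathsf t+\sum_{y\sim x}\mathsf j_{xy},\qquad 
e(p,\lambda)=\inf{\rm spec}\big[\mathcal L-\epsilon^2(p\,\mathsf k+\lambda\,\mathsf t)\big],
$$

where the operator acts on gauge invariant scalar functions. By translation invariance $e$ does not depend on $x$. It is non-increasing in $\lambda$. It is also concave, being an infimum of affine functions, and $e(0,0)=0$. Therefore

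$$
e(\theta p,\theta\lambda)\ge\theta\,e(p,\lambda),\qquad0\le\theta\le1.\tag{13}
$$

Let $p_1$, $p_3$ and $p_4=p_1+p_3$ be the sums of $\xi_i^2$ for the single quark, the baryon and all four quarks. Let $E_1,E_3,E_4$ be the corresponding ground state energies. For an isolated cluster of quarks, the first term of eq. (5) is $p\sum_y\mathsf j_{xy}$.

For the single quark, the symmetry of $\mathsf m$ gives $K=p_1\mathsf k$.

For the baryon, $T_i\cdot T_j=-2/3$. For any unit vector $\hat n$,

$$
\sum_a(\hat n_kG^{ka})^2=\tfrac43p_3-\tfrac43\sum_{i<j}\xi_i\xi_j(\hat n\cdot\vec\sigma_i)(\hat n\cdot\vec\sigma_j)\le\tfrac43(p_3+1).
$$

The inequality follows by inserting $\hat n\cdot\vec\sigma_i=\pm1$, since two of the $\xi_i$ equal 1 and the third is at most 1. Applying it along the principal axes of $\mathsf m$ gives $K\le p_3\mathsf k+4\mathsf t$.

For four quarks, use the lower state of eq. (12) as the matter factor of a trial function. It has spin zero, so eq. (7) gives $\langle K\rangle=p_4\mathsf k+\lambda_4\mathsf t$, with $\lambda_4=2|\Delta(\xi)|>5.86$.

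Up to $O(\epsilon^3)$, we thus have

$$
E_1=e(p_1,0),\qquad E_3\ge e(p_3,4),\qquad E_4\le e(p_4,\lambda_4).\tag{14}
$$

Every division of $uuds$ satisfies $4p_4/p_3\le4(3+\xi^2)/(2+\xi^2)<5.70<\lambda_4$. By eq. (13) and monotonicity,

$$
e(p_1,0)+e(p_3,4)\ge\frac{p_1}{p_4}\,e(p_4,0)+\frac{p_3}{p_4}\,e(p_4,\lambda_4).\tag{15}
$$

The Appendix provides a $\tau>0$, independent of $L$, such that $\langle\varphi,\mathsf t\varphi\rangle\ge\tau$ for all real normalized $\varphi$ with $\|D\varphi\|\le1$. For small $\epsilon$ this applies to the minimizer for $e(p_4,0)$. Using that minimizer as a trial function gives

$$
e(p_4,0)\ge e(p_4,\lambda_4)+\lambda_4\tau\epsilon^2 .
$$

Since $p_1\lambda_4/p_4>1/2$, eqs. (14) and (15) yield

$$
E_1+E_3-E_4\ge\tfrac12\tau\epsilon^2-C\epsilon^3 .
$$

This proves eq. (1).

### III. $[qq\bar q]^{3_c}$

Return to equal masses. The meson now moves, so the on-site states mix with the continuum. I solve eq. (8) on the infinite lattice. It is a finite-rank perturbation of free hopping, so its bound levels are the large-$L$ limits of the periodic ones at fixed $J$ and $\mathcal M$.

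Let quark 1 accompany the source, and let quark 2 and antiquark 3 form the meson. Let $X$ transpose the spin and flavor of the two quarks. The states $M_x^\dagger|q\rangle$ are orthonormal for $x\ne0$. At $x=0$ their Gram matrix is

$$
\mathcal N=1-X/3 .
$$

Multiplying by $\mathcal N^{-1/2}$ gives an orthonormal basis for all 216 on-site states. The quark pair has color $\bar3_c$ for $X=1$ and $6_c$ for $X=-1$. The amplitude for hopping onto the origin is $-J\mathcal N^{1/2}$.

**1. The on-site interaction.** For total spin $1/2$, use the bases $S_{12}=(0,1)$ and $(\bar3_c,6_c)$. The construction above fixes the color phases: the singlet–singlet state has components $(\sqrt{1/3},\sqrt{2/3})$. Then

$$
\vec\sigma_2\cdot\vec\sigma_3=\begin{pmatrix}0&\sqrt3\\\sqrt3&-2\end{pmatrix},\qquad 
-T_2\cdot T_3=\begin{pmatrix}1/3&1/\sqrt2\\1/\sqrt2&5/6\end{pmatrix}.
$$

For the pair $(1,3)$ the off-diagonal entries of both matrices change sign. Adding the three pairs gives

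$$
\Delta_0^{(\alpha,\delta)}=\begin{pmatrix}-2&\sqrt6\\\sqrt6&-11/3\end{pmatrix},\qquad 
\Delta_0^{(\gamma,\beta)}=\begin{pmatrix}1&\sqrt6\\\sqrt6&-2/3\end{pmatrix}\tag{16}
$$

for flavors $\mathbf3\oplus\bar{\mathbf6}$ and $\mathbf3\oplus\mathbf{15}$ respectively. The eigenvalues are $-5.42,-0.25$ and $-2.42,2.75$, in agreement with Refs. [1,2]. For spin $3/2$, $\Delta_0=4/3$ in both cases.

**2. Coupling to the continuum.** For spin $1/2$, the energy above the pseudoscalar threshold is $J$ times the quadratic form

$$
\begin{aligned}
Q={}&\sum_{\langle xy\rangle\not\ni0}|\psi_x-\psi_y|^2+\frac{16r}3\sum_{x\ne0}|\psi_x^\rho|^2\\
&+\sum_{x\sim0}\Big[\psi_x^\dagger\big(1+\tfrac13X\big)\psi_x-2\,{\rm Re}\,\psi_x^\dagger\mathcal N^{1/2}\psi_0\Big]+\psi_0^\dagger\big[6+r(\Delta_0+4)\big]\psi_0 .
\end{aligned}\tag{17}
$$

The labels $\pi$ and $\rho$ denote the pseudoscalar and vector components. The number of bound states is the number of negative directions of $Q$. Orbital waves in a non-trivial representation of the cubic group have $\psi_0=0$, and hence $Q\ge0$.

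For an invariant wave, let $v$ be its value on the six neighbors and put $z=\mathcal N^{1/2}\psi_0$. Minimizing over all other sites gives

$$
Q/6=v^\dagger(F+X/3)v-2\,{\rm Re}\,v^\dagger z+z^\dagger Zz,
$$

$$
F={\rm diag}(F_\pi,F_\rho),\qquad Z=\mathcal N^{-1}+\tfrac r6\,\mathcal N^{-1/2}(\Delta_0+4)\mathcal N^{-1/2}.
$$

The pseudoscalar minimizer is proportional to the Green function $\mathcal G$ of the lattice Laplacian. For unit value on the neighbors, its gradient energy is $6/(6\mathcal G(0)-1)$. Watson's value $6\mathcal G(0)=1.516386\ldots$ [16] gives

$$
F_\pi=1+\frac1{6\mathcal G(0)-1}\simeq2.93654,\qquad F_\pi+\frac{16r}3\le F_\rho\le6+\frac{16r}3 .\tag{18}
$$

For the lower bound on $F_\rho$, drop the vector mass term beyond the neighbors. For the upper bound, set $\psi^\rho$ to zero there. Eliminating $v$, the bound states are counted by the negative eigenvalues of

$$
R=Z-(F+X/3)^{-1},
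$$

which increases with $F_\rho$. At $r=0$ its eigenvalues are $\frac32-(F_\pi+\frac13)^{-1}$ and $\frac34-(F_\pi-\frac13)^{-1}$. Both are positive.

For spin $3/2$, $\Delta=4/3$ wherever the meson sits. Relative to the vector threshold this is the $r=0$ problem, so nothing binds. For the spin-1/2 $\mathbf3\oplus\mathbf{15}$, $\Delta_0+4$ is positive. Thus $Q$ increases with $r$, and again nothing binds.

**3. The spin-1/2 $\mathbf3_f\oplus\bar{\mathbf6}_f$.** Here $\Delta_0+4$ has one negative eigenvalue, so there is at most one bound multiplet. The form $Q$ is affine in $r$ and nonnegative at $r=0$. Binding therefore occurs on a half-line $r>r_c$.

In the $(\alpha,\delta)$ basis, $X={\rm diag}(1,-1)$, $\pi=(\frac12,-\frac{\sqrt3}2)$ and $\rho=(\frac{\sqrt3}2,\frac12)$. Transforming to the $(\pi,\rho)$ basis,

$$
X=\frac12\begin{pmatrix}-1&\sqrt3\\\sqrt3&1\end{pmatrix},\qquad 
Z=\frac1{96}\begin{pmatrix}90-21r&\sqrt3(18-r)\\\sqrt3(18-r)&126+73r\end{pmatrix}.\tag{19}
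$$

Use the lower bound of eq. (18) at $r=2.50$ and the upper bound at $r=2.55$. To four decimals,

$$
R(2.50)\ge\begin{pmatrix}0.0289&0.2860\\0.2860&3.1526\end{pmatrix},\qquad 
R(2.55)\le\begin{pmatrix}0.0181&0.2840\\0.2840&3.2009\end{pmatrix}.
$$

The determinants are $+0.009$ and $-0.023$, well outside the rounding error. Hence $2.50\le r_c<2.55$. By eq. (10), there is no binding at this order for $c^2\le5/4$, whatever the gauge coupling. This completes result (C).

## 4. Discussion and Conclusions

Colormagnetic energies alone make the two sectors look alike. The lightest $[qqqq]$ state gains $2\mathcal M$ over its decay products, and the lightest $[qq\bar q]$ state gains $1.42\mathcal M$. The gauge theory separates them. A baryon needs three quark hops to move, so localizing it costs nothing at order $m^{-2}$. A meson needs only two, and for $c=1$ its kinetic energy outweighs the attraction.

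The results concern the Hamiltonian of eq. (2) at fixed lattice spacing, with quarks so heavy that ordinary hadrons occupy a single site. I have not estimated $m_0$, and the bounds deteriorate as $g\to0$. Nothing here establishes binding in the continuum limit or at physical masses, so there is no conflict with Refs. [4–6]. Sea quarks, annihilation and the four-quark operators of higher-order NRQCD are absent from eq. (2), and would modify the on-site energies.

Result (A) is uniform in the volume without further assumptions. Results (B) and (C) are uniform when the pure gauge gap is, and they do not exclude binding at higher order in $1/m$.

Within these limits, the stable exotic color triplets sought in Ref. [1] exist with three colors and three flavors, at every gauge coupling. The calculation also gives a parameter-free check for simulations: the binding energy of the on-site spin-0 flavor triplet tends to one half of the decuplet–octet splitting.

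## Appendix

**Gauss's law.** Suppose a function $w$ of the links transforms at a site $x$ in a color representation with Casimir $\mathcal C_c$. The generator of gauge transformations at $x$ is a sum of derivatives on six links. Cauchy–Schwarz gives $\mathcal C_c|w|^2\le6|\nabla w|^2$, that is,

$$
|Dw|^2\ge\frac{g^2}{12}\,\mathcal C_c\,|w|^2\tag{20}
$$

pointwise. This is the local mechanism behind Elitzur's theorem [17]. Decomposing a physical state by its color representations at each site gives $\|D\phi\|^2\ge\frac{g^2}9\|(1-P)\phi\|^2$.

**Bounds on $W$ and $A$.** Let $w$ be $u_{yx}$ or $b_k$, so that $|\mathcal Lw|\le\sqrt6$. It is smooth by elliptic regularity. At a maximum of $|w|^2$,

$$
0\le\tfrac12\mathcal L|w|^2={\rm Re}\,w^\dagger\mathcal Lw-|Dw|^2 .
$$

With eq. (20) this gives $\sup|w|\le9\sqrt6/g^2$. Each particle couples to only six links and three magnetic components at a time. Hence $\|W\|\le C$, and $1-\epsilon W$ is invertible for small $\epsilon$.

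For a real function $\varphi$, integrating $\varphi^2w^\dagger\mathcal Lw$ by parts gives

$$
\|\varphi Dw\|^2\le C\|\varphi\|^2+C\|D\varphi\|\,\|\varphi Dw\|,
$$

so $\|\varphi Dw\|\le C(\|\varphi\|+\|D\varphi\|)$.

At fixed particle positions $\mathbf x$, the function $Af$ is a sum of at most $9N$ terms, each bounded by $C|Dw|\,|f(\mathbf x')|$. Each configuration $\mathbf x'$ occurs at most $9N$ times in all. Take $\varphi=|f(\mathbf x')|$ and sum over positions to bound $Af$. Then apply the same bound to $Wf$, using $D(Wf)=Af+WDf$. The result is

$$
\|Af\|+\|AWf\|\le C(\|f\|+\|Df\|).\tag{21}
$$

In particular, $K\le C(1+\mathcal L)$.

**Proof of eq. (4).** Let $f=(1-\epsilon W)\phi$, with $\|\phi\|=1$ and $d=\|D\phi\|$. Then

$$
(D+\epsilon A)f=(1-\epsilon W)D\phi-\epsilon^2AW\phi,\qquad\|f\|^2=1+O(\epsilon).
$$

Insert this in eq. (3), and use eq. (21) and $2\epsilon^2d\le\epsilon d^2+\epsilon^3$. The Rayleigh quotient becomes

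$$
d^2-\epsilon^2\|A\phi\|^2+O(\epsilon d^2+\epsilon^3).
$$

Suppose a projector $\Pi$ commutes with $\mathcal L$ and satisfies $\|(1-\Pi)\phi\|\le Cd$. Equation (21) then gives $\|A(1-\Pi)\phi\|\le Cd$. Replacing $A\phi$ by $A\Pi\phi$ changes the quotient by $O(\epsilon^2d(1+d))$, which is within the stated error. The choice $\Pi=P$ proves eq. (4).

**Proof of eq. (8).** Now let $\Pi$ project onto functions independent of the links. By Gauss's law these form $\mathcal S$. The hypothesis on $\Pi$ holds with $C^{-2}=\min(m_G,g^2/9)$. The Rayleigh quotient therefore lies between those of

$$
(1\pm C\epsilon)\mathcal L-\epsilon^2\Pi A^2\Pi\pm C\epsilon^3 .
$$

These operators are block diagonal. On $\mathcal S$ they equal $H_{\rm eff}\pm C\epsilon^3$, and on its complement they are bounded below by a positive constant. The min–max principle gives the eigenvalues. Every step respects flavor and cubic symmetry.

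A normalized eigenvector $f$ belonging to one of these low eigenvalues $E$ has $d=O(\epsilon)$, so $f=\Pi f+O(\epsilon)$. For $\chi\in\mathcal S$,

$$
H(1-\epsilon W)\chi=-\epsilon^2VW\chi .
$$

Take the inner product with $f$ and use $\Pi VW\Pi=\Pi A^2\Pi$. This gives $\|(H_{\rm eff}-E)\Pi f\|=O(\epsilon^3)$. Thus, for a level separated from the others at order $\epsilon^2$, $f$ lies within $O(\epsilon)$ of the corresponding eigenspace of $H_{\rm eff}$.

**The constant $\tau$.** Let $\varphi$ be real and normalized, with $\|D\varphi\|\le1$. Both $B_3$ and $DB_3$ are bounded independently of $L$, so

$$
\|\varphi B_3\|^2=\langle D(\varphi^2B_3),Db_3\rangle\le C\|\varphi Db_3\| .
$$

Since $\mathsf t\ge c^2|Db_3|^2/24$, it suffices to bound $\|\varphi B_3\|$ from below.

The function $B_3(x)$ depends on twelve links. Write $H_G=H'+H_E+H_B$, where $H_E$ is the electric energy of these links and $H_B$ contains the plaquettes that involve them. Then $\|H_B\|\le h$ for a constant $h$ independent of $L$, and $H'$ acts only on the other links.

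Use as a trial state the ground state of $H'$, taken constant on the twelve links. Since $H_G\ge0$, this shows that $H'\ge-h$. In the state $\Omega\varphi$ we have $\langle H_G\rangle\le1$, and therefore $\langle H_E\rangle\le1+2h$.

On $SU(3)^{12}$, the lowest eigenvalue of $H_E+\Lambda|B_3|^2$ tends to infinity with $\Lambda$. Otherwise Rellich's compactness theorem would give a normalized limit of ground states supported where $B_3=0$. That set has measure zero, because $B_3$ is real analytic and not identically zero.

Choose $\Lambda$, depending only on $g$, so that this eigenvalue is at least $2+2h$. Then $\|\varphi B_3\|^2\ge1/\Lambda$, which provides $\tau>0$ independent of $L$.
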